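\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}

\newcommand{\com}{\mathbin{;}}
\newcommand{\ATT}{\mathit{ATT}}
\newcommand{\TATT}{\widetilde{\mathit{ATT}}{}}
\newcommand{\MTT}{\mathit{MTT}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\DFV}{\mathrm{DFV}}
\newcommand{\rhs}{\mathrm{rhs}}
\newcommand{\Top}{\mathit{top}}
\newcommand{\val}{\mathit{val}}
\newcommand{\unf}{\mathit{unf}}
\newcommand{\call}[2]{\langle #1,#2\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\QED}{\unskip\nobreak\hfill\hbox{$\Box$}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newdefinition{definition}{Definition}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Macro Tree Transducer Characterizations of
Attributed Tree Translations}
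\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hashimoto and Maneth characterized attributed tree transducers with regular
look-around by two restrictions on macro tree transducers, the FV property and
the dynamic FV property. We give a short, self-contained proof of both
characterizations. It uses no normal forms and no analysis of paths in
dependency graphs. For the dynamic property, the look-around lists the states at
each input node in the order of their first calls. An induction along this order
gives termination and correctness together.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Attributed tree transducers (ATTs)~\cite{Ful81} are attribute
grammars~\cite{Knu68} that compute trees. With regular look-around they realize
exactly the MSO definable tree translations with sharing~\cite{BE00};
see~\cite{Ngu24} for a survey. Macro tree transducers (MTTs)~\cite{CF82,EV85}
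are recursive programs on trees with accumulating parameters, and they are more
expressive. An MTT may visit one input node, in one state, with many different
arguments, whereas an inherited attribute has just one value at each node.

F\"ul\"op and Vogler~\cite{FV99} characterized ATTs as the \emph{consistent}
MTTs for which an associated ATT is non-circular. Hashimoto and
Maneth~\cite{HM22} introduced two further restrictions. The \emph{FV property}
is a condition on the rules. The \emph{dynamic FV property} asks that all calls
of one state at one input node have arguments that evaluate to the same trees.
With R for regular look-ahead and U for regular look-around, their Theorems~1
and~2 are
\begin{gather*}
\ATT^\rR=\MTT^\rR_\rC=\MTT^\rR_\FV,\qquad
\ATT^\rU=\MTT^\rU_\rC=\MTT^\rU_\FV,\\
\ATT^\rU=\MTT^\rR_\DFV=\MTT^\rU_\DFV.
\end{gather*}

Much of their proof, the only one we know of, is concerned with circularity. In
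the static case they trace paths of the dependency graph through the rules of
the MTT, and take the correctness of the ATT from~\cite{FV99}. In the dynamic
case they pass to the nondeleting and nonerasing normal forms of~\cite{EM99} and
show that these preserve the property. They then show that the sizes of output
trees grow along dependency paths, and prove correctness by a separate
induction. Finally they apply a theorem of~\cite{BE00} to deal with cycles on
incorrectly labeled inputs.

In this paper we prove all of the above equalities from the definitions. Two
changes make the proof short. First, when we translate an MTT into an ATT, we
show that evaluation from the root reaches the right output, and ignore cycles
elsewhere. This is enough because the translation of ATTs into MTTs with the FV
property, which is needed anyway, also works for such ATTs. Translating back
then yields a non-circular ATT. Second, in the dynamic case we label each input
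node with a \emph{list} of states, in the order of their first calls,
where~\cite{HM22} uses a set. The arguments of a first call can be evaluated
using only earlier calls. This gives an induction that applies directly to
deleting and erasing MTTs.

The constructions owe much to earlier work. Cutting right-hand sides at their
outermost calls is from~\cite{FV99}. The padding in Lemma~\ref{lem:pad}, the
product in Lemma~\ref{lem:dyn}, and the choice of one representative call in
post-order are from~\cite{HM22}. Lemma~\ref{lem:att-mtt} adapts the known
simulation of ATTs by MTTs with look-ahead \cite[Theorem~5.11]{EM99}, which is
in the tradition of~\cite{CF82} and is noted in~\cite{HM22} to yield the FV
property. That look-around can remove circularity is known from~\cite{BE00}. Our
lists play the role of the visit orders of ordered and simple multi-visit
attribute grammars~\cite{Kas80,EF82}. We assume no result from these papers.

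\section{Preliminaries}

We write $[k]$ for $\{1,\dots,k\}$, and $f\com g$ for ``first $f$, then $g$''.

\medskip\noindent
\textbf{Trees and Substitution.}\quad
For a ranked alphabet $\Sigma$, $\Sigma^{(k)}$ is its set of symbols of rank
$k$, $T_\Sigma$ is the set of trees over $\Sigma$, and $T_\Sigma(Z)$ is the set
of trees that may also have leaves in $Z$. The root of a tree is $\varepsilon$,
the $i$th child of a node $u$ is $ui$, and $u0=u$. We write $s[u]$ for the label
of $u$ in $s$, $s/u$ for the subtree at $u$, and $s[u\leftarrow t]$ for $s$ with
this subtree replaced by $t$. For a family $a=(a_y)_{y\in Z}$ of trees,
$t\cdot a$ or $t[y\leftarrow a_y]$ is $t$ with every leaf $y\in Z$ replaced by
$a_y$. Adding symbols to an output alphabet does not change a translation, so we
do this freely; $\bot$ is an output symbol of rank zero.

\medskip\noindent
\textbf{Macro Tree Transducers.}\quad
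An MTT $M$ has a finite set $Q$ of states, input and output alphabets $\Sigma$
and $\Delta$, and an initial state $q_0$. Each state $q$ has a finite set $Y_q$
of \emph{parameters}, and $Y_{q_0}=\emptyset$. Usually $Y_q$ has the form
$\{y_1,\dots,y_m\}$; we allow other sets as a renaming. For each $q\in Q$ and
$\sigma\in\Sigma^{(k)}$ there is one rule, called a \emph{$\sigma$-rule}. Its
right-hand side $\rhs_M(q,\sigma)$ is built from output symbols, leaves in
$Y_q$, and \emph{calls} $\call{p}{x_i}(\xi_y)_{y\in Y_p}$ with $p\in Q$ and
$i\in[k]$. The subtree $\xi_y$ is the \emph{$y$-argument} of the call. If the
call is at node $v$, then $vy$ denotes the root of its $y$-argument.

For $s=\sigma(s_1,\dots,s_k)$ define $M_q(s)=\sem{\rhs_M(q,\sigma)}_s$, where
\begin{gather*}
\sem{y}_s=y,\qquad
\sem{\delta(\xi_1,\dots,\xi_n)}_s=\delta(\sem{\xi_1}_s,\dots,\sem{\xi_n}_s)
\quad(\delta\in\Delta),\\
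\sem{\call{p}{x_i}(\xi_y)_{y\in Y_p}}_s=M_p(s_i)[y\leftarrow\sem{\xi_y}_s].
\end{gather*}
Thus $M_q(s)\in T_\Delta(Y_q)$. The MTT realizes the function $M=M_{q_0}$.

Let $\zeta=\rhs_M(q,\sigma)$. A node $v$ of $\zeta$ is \emph{important for $s$}
if, whenever the path from the root to $v$ enters the $y$-argument of a call
$\call{p}{x_i}$, the parameter $y$ occurs in $M_p(s_i)$. In other words, a
marker put at $v$ survives evaluation. The node is \emph{important} if it is
important for some $s$. Induction on $\zeta$ gives two facts.
\begin{itemize}
\item[(I1)] If $v$ is important for $s$, then $\sem{\zeta/v}_s$ is a subtree of
$M_q(s)$.
\item[(I2)] A parameter occurs in $M_q(s)$ if and only if it labels a node of
$\zeta$ that is important for $s$.
\end{itemize}
The MTT is \emph{nondeleting} if every $y\in Y_q$ occurs in every
$\rhs_M(q,\sigma)$. In that case, by (I2) and induction on $s$, all nodes are
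important for $s$ and every $y\in Y_q$ occurs in $M_q(s)$.

\medskip\noindent
\textbf{Attributed Tree Transducers.}\quad
An ATT $A$ has disjoint finite sets $S$ and $I$ of synthesized and inherited
attributes, and an output attribute $\alpha_0\in S$. For each
$\sigma\in\Sigma^{(k)}$ it has one rule $\alpha(\pi)\to t$ for each
$\alpha\in S$, and one rule $\beta(\pi i)\to t$ for each $\beta\in I$ and
$i\in[k]$. The right-hand sides are trees over $\Delta$ with additional leaves
$\alpha'(\pi j)$ and $\beta'(\pi)$, where $\alpha'\in S$, $j\in[k]$, and
$\beta'\in I$. We write $t^u$ for $t$ with $\pi$ replaced by $u$.

On an input $s$, an \emph{instance} is a symbol $\gamma(u)$ with
$\gamma\in S\cup I$ and $u$ a node of $s$. A rule $\gamma(\pi i)\to t$ for
$s[u]$ gives the rewrite step $\gamma(ui)\Rightarrow t^u$. The inherited
instances $\beta(\varepsilon)$ have no rule, and we identify them with the
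leaves $\beta$. If an instance rewrites to a tree in $T_\Delta(I)$, that tree is
its \emph{value}. No instance has two rules, so neither the value nor the number
of steps needed to reach it depends on the order of rewriting. The ATT is
\emph{non-circular} if all instances have values on all inputs; this is the same
as acyclicity of its dependency graphs. The rewrite steps on $s/u$ are, after
prefixing nodes with $u$, rewrite steps on $s$. Hence we have the following.
\begin{itemize}
\item[(L)] If $\gamma(w)$ has value $t$ on $s/u$, then
$\gamma(uw)\Rightarrow^* t[\beta\leftarrow\beta(u)]$ on $s$. If $\gamma(w)$ has
no value on $s/u$, then $\gamma(uw)$ has none on $s$.
\end{itemize}
Let $A_\alpha(s)$ be the value of $\alpha(\varepsilon)$ on $s$, if it has one.
We say that $A(s)$ is \emph{defined} if $A_{\alpha_0}(s)$ exists and lies in
$T_\Delta$, and then $A(s)=A_{\alpha_0}(s)$. The class $\ATT$ consists of the
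total functions $T_\Sigma\to T_\Delta$ realized in this way by non-circular
ATTs.

\medskip\noindent
\textbf{Regular Look-Ahead and Regular Look-Around.}\quad
Relabelings are total, deterministic, and finite-state. A \emph{bottom-up
relabeling} computes the state and the new label of a node from its old label
and the states of its children. A \emph{top-down relabeling} starts in a fixed
state at the root, and computes the new label of a node and the states of its
children from the state and the old label of the node. A \emph{look-ahead} is a
bottom-up relabeling. A \emph{look-around} is a bottom-up relabeling followed by
a top-down one. For a class $\mathcal C$ of translations, $\mathcal C^\rR$ and
$\mathcal C^\rU$ consist of the functions $E\com f$ with $f\in\mathcal C$ and
$E$ a look-ahead or a look-around, respectively.

Look-aheads are closed under composition, and so are look-arounds
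(cf.~\cite{Eng77}). Indeed, two relabelings in the same direction compose by a
product construction. If a top-down relabeling $E$ is followed by a bottom-up
relabeling $B$, compute bottom-up, for each node $u$, the map that sends a state
$r$ of $E$ to the state reached by $B$ on the output of $E$ started in $r$ on
$s/u$. Store the maps of the children in each label. A top-down simulation of
$E$ can then write the labels of $B(E(s))$.

We also need two auxiliary classes, $\TATT^\rR$ and $\TATT^\rU$. They consist of
the functions $E\com A$, where $E$ is a look-ahead or a look-around,
respectively, and $A$ is a \emph{possibly circular} ATT such that $A(E(s))$ is
defined for all $s$.

\section{FV Property and Consistency}

For a subtree $\xi$ of a right-hand side of an MTT, let $\Top(\xi)$ be obtained
by replacing each outermost call $\call{p}{x_i}(\cdots)$ by $p(\pi i)$ and each
remaining parameter $y$ by $y(\pi)$.

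\begin{definition}
An MTT whose parameter sets have the form $\{y_1,\dots,y_m\}$ is
\emph{consistent}~\cite{FV99} if, for all $\sigma$, $i$, and $y$, all important
$y$-arguments of calls on $x_i$ in $\sigma$-rules have the same $\Top$.
\end{definition}

\begin{definition}
An MTT has the \emph{FV property}~\cite{HM22} if it is nondeleting and its
parameters can be renamed, injectively for each state, so that for all $\sigma$,
$i$, and $y$, all $y$-arguments of calls on $x_i$ in $\sigma$-rules are equal.
\end{definition}

This renaming is the mapping $\rho$ of~\cite{HM22}. We always assume that it has
been carried out. The two classes of translations are $\MTT_\rC$ and $\MTT_\FV$.

\begin{lemma}\label{lem:pad}
$\MTT_\FV\subseteq\MTT_\rC$.
\end{lemma}
\begin{proof}
Let $M$ have the FV property, with all parameters among $y_1,\dots,y_m$. Give
every state other than $q_0$ all $m$ parameters, and in every call pass $\bot$
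for each added parameter. By induction on $s$, the trees $M_q(s)$ do not change.
So an added parameter of $q$ never occurs in $M_q(s)$, and no added argument is
important. Old arguments that were equal remain equal.\QED
\end{proof}

\begin{lemma}\label{lem:mtt-att}
If $M$ is consistent or has the FV property, then there is an ATT $A$ with
$A(s)=M(s)$ for all $s$. If $M$ has the FV property, then $A$ is non-circular.
\end{lemma}
\begin{proof}
Take the states as synthesized attributes, with output attribute $q_0$, and the
parameters as inherited attributes. The rules for $\sigma$ are
\[
q(\pi)\to\Top(\rhs_M(q,\sigma))
\qquad\text{and}\qquad
y(\pi i)\to\Top(\xi),
\]
where $\xi$ is an important $y$-argument of a call on $x_i$ in a $\sigma$-rule,
or $\bot$ if there is none. Under either hypothesis, $\Top(\xi)$ does not depend
on the choice of $\xi$.

We show by induction on $s=\sigma(s_1,\dots,s_k)$ that, for every node $v$ of
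$\zeta=\rhs_M(q,\sigma)$ that is important for $s$,
\begin{equation}\label{eq:static}
\Top(\zeta/v)^\varepsilon\Rightarrow^*\sem{\zeta/v}_s .
\end{equation}
For $v=\varepsilon$ this says that $A_q(s)=M_q(s)$. We use an inner induction on
$\zeta/v$, in which parameters and output symbols are immediate. If $v$ is
labeled $\call{p}{x_i}$, the left side of~\eqref{eq:static} is $p(i)$. By the
outer induction and (L),
\[
p(i)\Rightarrow^* M_p(s_i)[y\leftarrow y(i)].
\]
For each $y$ that occurs in $M_p(s_i)$, the node $vy$ is important for $s$. So
$y(i)\Rightarrow\Top(\zeta/vy)^\varepsilon\Rightarrow^*\sem{\zeta/vy}_s$ by the
inner induction. This proves~\eqref{eq:static}.

If $M$ has the FV property, then all nodes are important for all inputs.
So~\eqref{eq:static} gives values, on every input, to all instances
$q(\varepsilon)$ and $y(i)$. Apply this to $s/u$. By (L), on $s$ the instances
$q(u)$ and $y(ui)$ rewrite to trees whose only instances are inherited ones at
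$u$. By induction on the depth of $u$, all instances have values.\QED
\end{proof}

For the converse we unfold the rules of an ATT. The look-ahead tells us which
inherited attributes each synthesized attribute needs. Only the instances
reached from the root have to have values.

\begin{lemma}\label{lem:att-mtt}
For every ATT $A$, circular or not, there are a look-ahead $B$ and an MTT $M$
with the FV property such that $M(B(s))=A(s)$ whenever $A(s)$ is defined.
\end{lemma}
\begin{proof}
The states of $B$ are the partial functions $d$ from $S$ to subsets of $I$. It
relabels a node $\sigma$ whose children have states $d_1,\dots,d_k$ by
$\sigma'=[\sigma,d_1,\dots,d_k]$. The states of $M$ are the pairs $(\alpha,D)$
with $\alpha\in S$ and $D\subseteq I$. The parameter set of $(\alpha,D)$ is $D$,
and the initial state is $(\alpha_0,\emptyset)$.

Fix $\sigma'$. Extend the rules of $A$ for $\sigma$ by $\beta(\pi)\to\beta$ for
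$\beta\in I$, and by
\[
\alpha(\pi i)\to\call{(\alpha,D)}{x_i}\big(\beta(\pi i)\big)_{\beta\in D}
\qquad\text{whenever } d_i(\alpha)=D .
\]
Each symbol $\gamma(\pi i)$, $0\le i\le k$, now has at most one rule. If these
rules rewrite it to a tree without such symbols, call that tree
$\unf(\gamma(\pi i))$. Let $d(\alpha)$ be the set of parameters in
$\unf(\alpha(\pi))$, undefined if this tree does not exist. The state of $B$ at
the node is $d$. Put
\[
\rhs_M((\alpha,D),\sigma')=\unf(\alpha(\pi))\qquad\text{if } d(\alpha)=D .
\]
Every other right-hand side is a new output symbol applied to the parameters of
the state. Then $M$ is nondeleting. Every $\beta$-argument of a call on $x_i$ in
a $\sigma'$-rule equals $\unf(\beta(\pi i))$, so $M$ has the FV property.

We prove by induction on $s=\sigma(s_1,\dots,s_k)$ that, if $A_\alpha(s)$ exists
and $d$ is the state of $B$ at the root of $s$, then
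\begin{equation}\label{eq:unfold}
d(\alpha)\text{ is defined}\quad\text{and}\quad
M_{(\alpha,d(\alpha))}(B(s))=A_\alpha(s).
\end{equation}
Since $M$ is nondeleting, $d(\alpha)$ is then exactly the set of parameters in
$A_\alpha(s)$. In particular $d(\alpha_0)=\emptyset$ if $A(s)$ is defined, and
the lemma follows.

For~\eqref{eq:unfold} it suffices to show: if $\gamma(i)$, $0\le i\le k$, has
value $t$ on $s$, then $\unf(\gamma(\pi i))$ exists and
$\sem{\unf(\gamma(\pi i))}_{B(s)}=t$. Here $\gamma(0)$ means
$\gamma(\varepsilon)$. We use induction on the number of steps from $\gamma(i)$
to $t$. The case $\beta(\varepsilon)$ is trivial. For $\alpha(\varepsilon)$, and
for $\beta(i)$ with $i\ge1$, evaluation and unfolding begin with the same rule,
and the induction hypothesis applies to the instances in its right-hand side.
There remains $\alpha(i)$ with $i\geq1$. By (L), $A_\alpha(s_i)$ exists.
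By~\eqref{eq:unfold} for $s_i$, the set $D=d_i(\alpha)$ is defined and, in at
least one step,
\[
\alpha(i)\Rightarrow^* M_{(\alpha,D)}(B(s_i))[\beta\leftarrow\beta(i)].
\]
Every $\beta(i)$ with $\beta\in D$ occurs in this tree, so it reaches a value
$t_\beta$ in fewer steps than $\alpha(i)$ does. Hence
$\unf(\alpha(\pi i))=\call{(\alpha,D)}{x_i}(\unf(\beta(\pi i)))_{\beta\in D}$
exists, and it evaluates to
$M_{(\alpha,D)}(B(s_i))[\beta\leftarrow t_\beta]=t$.\QED
\end{proof}

\begin{theorem}\label{thm:static}
For $Z\in\{\rR,\rU\}$, $\ATT^Z=\MTT^Z_\rC=\MTT^Z_\FV=\TATT^Z$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:att-mtt}, closure of relabelings under composition, and
Lemma~\ref{lem:mtt-att} give
$\ATT^Z\subseteq\TATT^Z\subseteq\MTT^Z_\FV\subseteq\ATT^Z$.
Lemmas~\ref{lem:pad} and~\ref{lem:mtt-att} give
$\MTT^Z_\FV\subseteq\MTT^Z_\rC\subseteq\TATT^Z$.\QED
\end{proof}

\section{Dynamic FV Property}

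Let $x$ be a new input leaf. Extend an MTT $M$ to it by
$M_q(x)=\call{q}{x}(y)_{y\in Y_q}$, treating each $\call{q}{x}$ as an output
symbol. A subtree with root $\call{q}{x}$ is a \emph{call tree of $q$}. For a
node $u$ of $s\in T_\Sigma$, let $h_{s,u}$ be the map that resumes the
computation at $u$. It preserves parameters and symbols of $\Delta$, and
\[
h_{s,u}\big(\call{q}{x}(\eta_y)_{y\in Y_q}\big)
=M_q(s/u)[y\leftarrow h_{s,u}(\eta_y)].
\]

\begin{definition}
The MTT $M$ has the \emph{dynamic FV property on $s$}~\cite{HM22} if, for all
$u$, $q$, and $y\in Y_q$, the $y$-arguments of all call trees of $q$ in
$M(s[u\leftarrow x])$ have the same image under $h_{s,u}$. The classes
$\MTT^\rR_\DFV$ and $\MTT^\rU_\DFV$ consist of the functions $E\com M$, with $E$
a look-ahead or a look-around, respectively, such that $M$ has this property on
$E(s)$ for all $s$.
\end{definition}

\begin{lemma}\label{lem:dyn}
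If $E$ is a top-down relabeling and $M$ has the FV property, then $E\com M$ is
realized by an MTT that has the dynamic FV property on all inputs.
\end{lemma}
\begin{proof}
Let $c$ be an input tree of $M$ with exactly one leaf $x$. We claim that there
is a family $(\eta_y)$, indexed by all parameters of $M$, such that for all $p$
and $q$ every call tree of $p$ in $M_q(c)$ equals
$\call{p}{x}(\eta_y)_{y\in Y_p}$.

For $c=x$ take $\eta_y=y$. Let $c=\sigma(c_1,\dots,c_k)$ with $x$ in $c_i$, and
let $(\eta'_y)$ be the family for $c_i$. Let $\xi_y$ be the common $y$-argument
of the calls on $x_i$ in $\sigma$-rules, or $\bot$ if there is none. Put
$a_y=\sem{\xi_y}_c$ and $\eta_y=\eta'_y\cdot a$. We check the call trees in
$\sem{\xi}_c$ by induction on the subtrees $\xi$ of $\sigma$-rules. A call tree
in $\sem{\xi}_c$ either lies in $\sem{\xi'}_c$ for an immediate subtree $\xi'$
of $\xi$, or else $\xi$ is a call $\call{r}{x_i}(\xi_y)_{y\in Y_r}$ and the root
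of the call tree comes from $M_r(c_i)$. In the second case
$\sem{\xi}_c=M_r(c_i)\cdot a$, so the call tree is
$\call{p}{x}(\eta'_y\cdot a)_{y\in Y_p}$. This proves the claim.

Now let $M'$ be the product of $E$ and $M$. Its states are the pairs $(r,q)$,
with parameter set $Y_q$, and it starts in the pair of initial states. If $E$ in
state $r$ relabels $\sigma$ by $\sigma'$ and sends $r_1,\dots,r_k$ to the
children, then $\rhs_{M'}((r,q),\sigma)$ is $\rhs_M(q,\sigma')$ with each
$\call{p}{x_i}$ renamed to $\call{(r_i,p)}{x_i}$. Structural induction gives
$M'(s)=M(E(s))$. It also shows that $M'(s[u\leftarrow x])$ is
$M(E(s)[u\leftarrow x])$ with each $\call{p}{x}$ renamed to
$\call{(r_u,p)}{x}$, where $r_u$ is the state of $E$ at $u$. By the claim, any
two call trees of one state in this tree are equal.\QED
\end{proof}

For the converse we consider only the calls that contribute to the output, with
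their arguments evaluated.

\begin{definition}
The \emph{invocations} of $M$ on $s$ are the triples $(q,u,a)$, where $a$ is a
family in $T_\Delta$ indexed by $Y_q$, that are generated as follows. The triple
$(q_0,\varepsilon,\emptyset)$ is an invocation. If $(q,u,a)$ is an invocation,
and $v$ is a node of $\zeta=\rhs_M(q,s[u])$ that is important for $s/u$ and
labeled $\call{p}{x_i}$, then $(p,ui,b)$ is an invocation, where
$b_y=\sem{\zeta/vy}_{s/u}\cdot a$.
\end{definition}

\begin{lemma}\label{lem:unique}
If $M$ has the dynamic FV property on $s$, then for all $q$ and $u$ there is at
most one invocation $(q,u,a)$.
\end{lemma}
\begin{proof}
Fix $u$, and let $c=s[u\leftarrow x]$ and $h=h_{s,u}$. The map $h$ commutes with
substitution for parameters. So structural induction gives
$h(M_q(c/w))=M_q(s/w)$ for all nodes $w$ of $c$, and
$h(\sem{\xi}_{c/w})=\sem{\xi}_{s/w}$ for $w\neq u$ and subtrees $\xi$ of
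$s[w]$-rules. Since $h$ creates no parameters, a node that is important for
$s/w$ is also important for $c/w$.

We show, going down the path from $\varepsilon$ to $u$, that for every
invocation $(q,w,a)$ with $w$ on this path, $M(c)$ has a subtree
$M_q(c/w)\cdot a'$ with $h(a'_y)=a_y$ for all $y\in Y_q$. For $w=\varepsilon$
this is $M(c)$ itself. Suppose that $(p,wi,b)$ is generated from $(q,w,a)$ by
the node $v$ of $\zeta$, with $wi$ on the path. By (I1), $M_q(c/w)\cdot a'$ has
the subtree
\[
\sem{\zeta/v}_{c/w}\cdot a'=M_p(c/wi)\cdot b',
\qquad\text{where } b'_y=\sem{\zeta/vy}_{c/w}\cdot a',
\]
and $h(b'_y)=\sem{\zeta/vy}_{s/w}\cdot a=b_y$, as required.

For $w=u$ the subtree is the call tree $\call{q}{x}(a'_y)_{y\in Y_q}$. By the
dynamic FV property, $a_y=h(a'_y)$ depends only on $u$, $q$, and $y$.\QED
\end{proof}

An ATT may therefore copy the arguments of $p$ at a node from any one call. But
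a careless choice can prevent termination. Consider the rules
\[
\begin{array}{lcl}
\call{q_0}{f(x_1)}&\to&\call{q_1}{x_1}(\call{q_2}{x_1}(e))\\
\call{q_0}{g(x_1)}&\to&\call{q_2}{x_1}(\call{q_1}{x_1}(e))\\
\call{q_0}{e}&\to&e\\
\call{q_j}{f(x_1)}(y)&\to&\call{p}{x_1}(y)\qquad(j=1,2),
\end{array}
\]
where all other rules have right-hand side $y$. Every argument evaluates to $e$.
On the input $f(f(e))$, copying the argument of $p$ from the rule of $q_1$ makes
it depend on the result of $q_2$, and so on itself. Copying it from the rule of
$q_2$ works. On $g(f(e))$ the roles are reversed. The set of states at the
middle node is the same in both cases; what differs is which of them is called
first when arguments are evaluated before the call. We record this order.

\begin{definition}\label{def:construction}
Let $M$ be an MTT and $s$ an input. We assign to each node $u$ a list $L_u$ of
distinct states, starting with $L_\varepsilon=(q_0)$. The \emph{schedule} of $u$
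is the sequence of all pairs $(q,v)$ such that $q$ is in $L_u$ and $v$ is a node
of $\rhs_M(q,s[u])$ that is important for $s/u$. The pairs are sorted first by
the position of $q$ in $L_u$ and then by the post-order of $v$. The
\emph{leader} of $\call{p}{x_i}$ is the first pair whose node is labeled
$\call{p}{x_i}$, if there is one. The list $L_{ui}$ consists of the states $p$
for which $\call{p}{x_i}$ has a leader, in the order of these leaders.

The relabeling $E$ adds to the label of $u$ the list $L_u$ and, for all $p$ and
$i$, the set of parameters that occur in $M_p(s/ui)$. By (I2) these sets can be
computed bottom-up. Together with $s[u]$ and $L_u$ they determine the schedule
of $u$, and so the lists $L_{ui}$. Thus $E$ is a look-around.

The ATT $A$ has the states as synthesized attributes, output attribute $q_0$,
and inherited attributes $(q,y)$ for $y\in Y_q$. Let $\Top_q(\xi)$ be
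$\Top(\xi)$ with each $y(\pi)$ replaced by $(q,y)(\pi)$. For a new label with
old symbol $\sigma$, the rules are
\[
\begin{array}{rcll}
q(\pi)&\to&\Top_q(\rhs_M(q,\sigma)),\\[1mm]
(p,y)(\pi i)&\to&\Top_q(\rhs_M(q,\sigma)/vy)
 &\text{if $(q,v)$ is the leader of $\call{p}{x_i}$},
\end{array}
\]
and $(p,y)(\pi i)\to\bot$ if $\call{p}{x_i}$ has no leader.
\end{definition}

\begin{lemma}\label{lem:main}
If $M$ has the dynamic FV property on $s$, then $A(E(s))=M(s)$.
\end{lemma}
\begin{proof}
By induction on the depth of $u$, each $q$ in $L_u$ has an invocation
$(q,u,a^{q,u})$, and by Lemma~\ref{lem:unique} it is unique. For $q$ in $L_u$
and a node $v$ of $\zeta=\rhs_M(q,s[u])$, put
\[
t_u(q,v)=\Top_q(\zeta/v)^u
\qquad\text{and}\qquad
\val_u(q,v)=\sem{\zeta/v}_{s/u}\cdot a^{q,u}.
\]
If $(q,v)$ is in the schedule of $u$ and $v$ is labeled $\call{p}{x_i}$, then
$p$ is in $L_{ui}$, and uniqueness gives
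\begin{equation}\label{eq:args}
\val_u(q,vy)=a^{p,ui}_y\quad(y\in Y_p),
\qquad
\val_u(q,v)=M_p(s/ui)\cdot a^{p,ui}.
\end{equation}

All rewriting below is by $A$ on $E(s)$. Call a state $q$ of $L_u$ \emph{ready
at $u$} if $(q,y)(u)\Rightarrow^* a^{q,u}_y$ for every $y$ that occurs in
$M_q(s/u)$. We prove the following by induction on the size of $s/u$.
\begin{itemize}
\item[($*$)] If $q$ and all states before it in $L_u$ are ready at $u$, then
$q(u)\Rightarrow^* M_q(s/u)\cdot a^{q,u}$.
\end{itemize}
As $q_0$ has no parameters, it is ready at $\varepsilon$, so ($*$) implies the
lemma.

Assume the hypothesis of ($*$). We show by induction along the schedule of $u$
that $t_u(r,v)\Rightarrow^*\val_u(r,v)$ for all pairs $(r,v)$ up to and
including $(q,\varepsilon)$. Since $q(u)\Rightarrow t_u(q,\varepsilon)$, the
last of these pairs gives ($*$).

\emph{Case 1: $v$ is labeled by a parameter $y$.} By (I2), $y$ occurs in
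$M_r(s/u)$. The state $r$ is ready at $u$, so
$t_u(r,v)=(r,y)(u)\Rightarrow^* a^{r,u}_y=\val_u(r,v)$.

\emph{Case 2: $v$ is labeled by an output symbol.} Its children are important
for $s/u$ and come earlier in the schedule, so the inner induction applies.

\emph{Case 3: $v$ is labeled $\call{p}{x_i}$.} Let $p'$ be $p$ or a state before
$p$ in $L_{ui}$, and let $(r',v')$ be the leader of $\call{p'}{x_i}$. By the
definition of $L_{ui}$, this leader is not later than $(r,v)$. If $y$ occurs in
$M_{p'}(s/ui)$, then $(r',v'y)$ is in the schedule, strictly before $(r',v')$.
The inner induction and~\eqref{eq:args} give
\[
(p',y)(ui)\Rightarrow t_u(r',v'y)\Rightarrow^*\val_u(r',v'y)=a^{p',ui}_y .
\]
So all these states $p'$ are ready at $ui$. By ($*$) for $ui$
and~\eqref{eq:args},
$t_u(r,v)=p(ui)\Rightarrow^* M_p(s/ui)\cdot a^{p,ui}=\val_u(r,v)$.\QED
\end{proof}

\begin{theorem}\label{thm:dynamic}
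$\ATT^\rU=\MTT^\rR_\DFV=\MTT^\rU_\DFV$.
\end{theorem}
\begin{proof}
We have
\[
\ATT^\rU=\MTT^\rU_\FV\subseteq\MTT^\rR_\DFV\subseteq\MTT^\rU_\DFV
\subseteq\TATT^\rU=\ATT^\rU .
\]
The equalities are from Theorem~\ref{thm:static}. The first inclusion is
Lemma~\ref{lem:dyn}, applied to the top-down part of the look-around. The second
holds because every look-ahead is a look-around. The third follows from
Lemma~\ref{lem:main} and the closure of look-arounds under composition.\QED
\end{proof}

\section{Conclusions}

We have proved the static and the dynamic characterization of~\cite{HM22} by
direct inductions on evaluation. Non-circularity had to be shown only once, at
the end of Lemma~\ref{lem:mtt-att}. The proofs also cover the partial
transducers mentioned in~\cite{HM22}. A partial look-ahead or look-around is a
total one restricted to a regular set of inputs. Our lemmas compare transducers
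on each input separately, so the same restriction can be imposed on both sides.

Lemma~\ref{lem:main} uses the dynamic FV property only through the uniqueness of
invocations, which says nothing about calls that are later deleted. Our argument
gives no way to decide either condition. Hashimoto and Maneth show that deciding
the dynamic FV property is at least as hard as deciding equivalence of ATTs.

\begin{thebibliography}{99}

\bibitem{Ful81}
Z.~F\"ul\"op, On attributed tree transducers, Acta Cybernetica 5 (1981)
261--279.

\bibitem{Knu68}
D.~E. Knuth, Semantics of context-free languages, Mathematical Systems Theory 2
(1968) 127--145.

\bibitem{BE00}
R.~Bloem, J.~Engelfriet, A comparison of tree transductions defined by monadic
second order logic and by attribute grammars, Journal of Computer and System
Sciences 61 (2000) 1--50.

\bibitem{Ngu24}
L.~T.~D. Nguy\^en, Two or three things I know about tree transducers,
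arXiv:2409.03169 (2024).

\bibitem{CF82}
B.~Courcelle, P.~Franchi-Zannettacci, Attribute grammars and recursive program
schemes I and II, Theoretical Computer Science 17 (1982) 163--191 and 235--257.

\bibitem{EV85}
J.~Engelfriet, H.~Vogler, Macro tree transducers, Journal of Computer and System
Sciences 31 (1985) 71--146.

\bibitem{FV99}
Z.~F\"ul\"op, H.~Vogler, A characterization of attributed tree transformations
by a subclass of macro tree transducers, Theory of Computing Systems 32 (1999)
649--676.

\bibitem{HM22}
K.~Hashimoto, S.~Maneth, Characterizing attributed tree translations in terms of
macro tree transducers, arXiv:2209.07090 (2022).

\bibitem{EM99}
J.~Engelfriet, S.~Maneth, Macro tree transducers, attribute grammars, and MSO
definable tree translations, Information and Computation 154 (1999) 34--91.

\bibitem{Kas80}
U.~Kastens, Ordered attributed grammars, Acta Informatica 13 (1980) 229--256.

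\bibitem{EF82}
J.~Engelfriet, G.~Fil\`e, Simple multi-visit attribute grammars, Journal of
Computer and System Sciences 24 (1982) 283--314.

\bibitem{Eng77}
J.~Engelfriet, Top-down tree transducers with regular look-ahead, Mathematical
Systems Theory 10 (1977) 289--303.

\end{thebibliography}

\end{document}
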